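# CRITICAL TEMPERATURE OF THE LARGE-$N$ LATTICE $\sigma$-MODEL IN A UNIFORM MAGNETIC FIELD

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $SU(N)$-symmetric lattice $\sigma$-model with flux $p/q$ per plaquette is studied at $N=\infty$. Its critical temperature is the binding threshold of a point well added to the Hofstadter operator.

In three dimensions $\log(1/T_c)$ is proved to grow linearly with the sum $A$ of the partial quotients of $p/q$, uniformly in $p$ and $q$. When $A/\log q\to\infty$ it is asymptotic to $(2G/\pi)A$, where $G$ is Catalan's constant. Hence $T_c$ always falls at least as a power of $q$, and $T_c=q^{-(24G/\pi^3+o(1))\log\log q}$ for almost all numerators. The same estimates prove the scaling of the lowest Hofstadter band predicted by Yeo and Crowley.

In four dimensions the transition exists for every flux, and $1/T_c$ drops by exactly $G/(\pi^2q)$ at each rational flux.

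## I. INTRODUCTION

At $N=\infty$ the two-point function of a vector $\sigma$-model is the bound state of a particle in a point well whose depth is the temperature. Shalaev [1] used this to find the upper critical field of the continuum Ginzburg–Landau model with all Landau levels retained. That line exists only for $d>4$, because Landau levels are flat.

A lattice broadens the levels and can restore the transition in $d=3$ at a fixed rational flux $p/q$ [2]. The same is known for the Bose gas in suitable periodic potentials [3]. The dependence of $T_c$ on $q$ was left as an open problem in [1]. For the planar frustrated XY model a discontinuous dependence on the flux was proposed in [4].

The difficulty is that the answer depends on the lowest Hofstadter band on all length scales at once. WKB theory gives the width $\exp(-4Gq/\pi+o(q))$ at flux $1/q$ [5], where $G=0.9159\ldots$ is Catalan's constant. The rigorous renormalization of Helffer and Sjöstrand [6] requires all partial quotients, apart from a fixed number of initial ones, to be large. By iterating an approximate renormalization step, Yeo and Crowley [7] predicted the width $q^{-(48G/\pi^3)\log\log q}$ for a typical flux. Recent rigorous results for typical flux concern the dimension of the spectrum [8] and the diffusion exponent [9]. I know of no earlier proof of the prediction for the lowest band.

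Write a reduced fraction in $(0,1)$ as $\alpha=p/q=[0;a_1,\dots,a_n]$ with $a_n\ge2$, and put $A=a_1+\dots+a_n$. Throughout, $c$ and $C$ are positive absolute constants.

**Theorem.** *For $d=3$ and every $p/q$,*

$$-CA^{3/4}(\log q)^{1/4}\le\log\frac1{T_c}-\frac{2G}{\pi}A\le C\log q,\tag{1.1}$$

$$T_c\le Ce^{-cA}\le Cq^{-c}.\tag{1.2}$$

No arithmetic condition is imposed. Eq. (1.1) gives the exact rate when the mean partial quotient is large. Eq. (1.2) also covers fractions such as ratios of Fibonacci numbers, for which there is no semiclassical parameter.

Section II states the threshold problem, and Section III reduces it to one number $D$. Section IV bounds $D$ from above, and Sections V and VI bound it from below. Section VII gives the phase boundary, and Section VIII contains concluding remarks.

## II. SCHRÖDINGER EQUATION ON THE LATTICE

Take complex $N$-component spins on $\mathbb Z^d$ with $|\vec S_x|^2=N$ and weight $e^{-\mathcal H/T}$, where

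$$\mathcal H=-\sum_{x,y}\hat t_{xy}\,\vec S_x^{\,*}\cdot\vec S_y .\tag{2.1}$$

Here $\hat t$ is unit nearest-neighbour hopping with flux $2\pi\alpha$ through each plaquette of the $(1,2)$ planes. Our $T$ corresponds to $TN$ in [1].

As in [1], the $N=\infty$ model is defined by the saddle point in the Lagrange multipliers $\lambda_x$. On a torus commensurate with the flux, $\mathrm{Tr}\log(\lambda-\hat t)-\sum_x\lambda_x/T$ is strictly concave where $\lambda-\hat t>0$. The saddle point is therefore unique, and magnetic translations force it to be uniform.

The correlator $\Psi(x)=\langle S_{1,x}S^*_{1,0}\rangle=T(\lambda-\hat t)^{-1}_{x0}$ has $\Psi(0)=1$, so

$$(-\hat t-T\delta_{x0})\Psi=-\lambda\Psi .\tag{2.2}$$

The planar part of $\hat t$ is the Hofstadter operator $U+U^*+V+V^*$, with $VU=e^{2\pi i\alpha}UV$. Let $E_0\le4$ be the top of its spectrum and $\nu$ its density of states. Its top band gives the lowest band of $-\hat t$. The bound state of (2.2) disappears at

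$$\frac1{T_c}=\int g_{d-2}(E_0-E)\,d\nu(E),\qquad g_m(\epsilon)=\int\frac{d^mk}{(2\pi)^m}\,\frac1{\epsilon+\sum_i(2-2\cos k_i)}.\tag{2.3}$$

In particular $g_1(\epsilon)=[\epsilon(\epsilon+4)]^{-1/2}$. Everything below is a rigorous statement about (2.3).

Let $p_k/q_k$, $0\le k\le n$, be the convergents of $\alpha$, and let $|v|_{\mathbb T}$ be the distance from $v$ to $\mathbb Z$. We use the following standard facts.

- $q_{k+2}\ge2q_k$, so $n\le C\log q$.
- $\prod a_k\le q\le\prod(a_k+1)$, so $\log q\le A$.
- $q_{k+1}\le|q_k\alpha-p_k|^{-1}\le q_{k+1}+q_k$ for $k<n$.
- Any $q_k$ consecutive points $v+x\alpha$ are $1/(2q_k)$-separated modulo 1, and one of them is within $2/q_k$ of $\mathbb Z$.

## III. REDUCTION TO A ONE-DIMENSIONAL CHAIN

We use the chiral gauge [10,11]. On $\ell^2(\mathbb Z)$ define

$$(W(a,b)f)(x)=e^{i\pi b(\theta+(x+a/2)\alpha)}f(x+a),\qquad a,b\in\mathbb Z .$$

Then $W(a,b)W(a',b')=e^{i\pi\alpha(ab'-a'b)/2}W(a+a',b+b')$. With $U=W(1,1)$ and $V=W(1,-1)$, the Hofstadter operator becomes $J=J_\theta=\sum W(\pm1,\pm1)$, that is,

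$$(Jf)(x)=\beta_xf(x+1)+\beta_{x-1}f(x-1),\quad \beta_x=2\sin\pi u_x,\quad u_x=\theta+\tfrac12+(x+\tfrac12)\alpha .\tag{3.1}$$

A Fourier transform in $\theta$ turns this family into the regular representation of the $W$'s on $\ell^2(\mathbb Z^2)$. So $\sup_\theta\|J_\theta\|=E_0$, and the rotation $W(a,b)\mapsto W(b,-a)$ preserves the norm $\sup_\theta\|\cdot\|$. The rotation fixes $J$ and turns a shift of $\theta$ into conjugation by a plane wave. For continuous $f$ this gives the duality relation

$$\sup_\theta\|f(J_{\theta+t})-f(J_\theta)\|=\sup_\theta\|e^{-i\pi tx}f(J_\theta)e^{i\pi tx}-f(J_\theta)\|.\tag{3.2}$$

Put $s_j=2\sin\pi j\alpha$ and

$$P_0=1,\quad P_1=E,\quad P_{r+1}=EP_r-s_r^2P_{r-1},\qquad [r,j]=\frac{s_rs_{r-1}\cdots s_{r-j+1}}{s_1\cdots s_j}.$$

The Gaussian binomial $[r,j]$ is a Laurent polynomial in $e^{i\pi\alpha}$. The polynomials $P_r$ also appear in [8,9]. I claim no priority for the next identity, since a norm bound of the kind it implies is stated in [9, Lemma 5.2].

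**Lemma 1.** *For every $r\ge0$,*

$$P_r(J)=\sum_{j,l=0}^r[r,j][r,l]\,W(r-2j,r-2l).\tag{3.3}$$

*Proof.* By continuity we may take $\alpha$ irrational. Call the right side $O_r$. The cases $r=0,1$ are clear, so it suffices to show $JO_r=O_{r+1}+s_r^2O_{r-1}$.

Compare the coefficients of $W(a,b)$ with $a=r+1-2j$ and $b=r+1-2l$. Put $(v,\xi,\xi')=\frac{\pi\alpha}2(r+1,a,b)$, and remove the common factor $[r+1,j][r+1,l]/\sin^22v$. The left side gives

$$\big[e^{i\xi'}\sin(v+\xi)+e^{-i\xi'}\sin(v-\xi)\big]\big[e^{-i\xi}\sin(v+\xi')+e^{i\xi}\sin(v-\xi')\big]$$
$$=4\sin^2v\cos^2\xi\cos^2\xi'+4\cos^2v\sin^2\xi\sin^2\xi' .$$

The right side gives $\sin^22v+4(\sin^2v-\sin^2\xi)(\sin^2v-\sin^2\xi')$, which is the same. ∎

The Gaussian binomial theorem performs the sum over $l$:

$$(P_r(J)f)(x)=\sum_{j=0}^r[r,j]\,B(x-j)\,f(x+r-2j),\tag{3.4}$$

$$B(z)=\beta_z\cdots\beta_{z+r-1}=\sum_{l=0}^r[r,l]\,e^{i\pi(r-2l)(\theta+(z+r/2)\alpha)}.\tag{3.5}$$

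For $r=q$ only $j,l\in\{0,q\}$ survive, so $P_q(J)=U^q+V^q+\text{h.c.}$ The $q\times q$ Bloch matrix has simple eigenvalues for generic $\mathbf k$. Its characteristic polynomial is therefore $P_q(E)-2\cos qk_1-2\cos qk_2$, which is Chambers' relation [12]. In particular $E_0$ is the largest root of $P_q=4$. Define

$$D=P_q'(E_0),\qquad \Omega(\mathbf k)=4-2\cos qk_1-2\cos qk_2 .$$

All roots of $P_q=4$ are real, so $4-P_q(E_0-\epsilon)=D\epsilon\prod_i(1-\epsilon/\epsilon_i)$ with $\epsilon_i>0$. This function increases across the top band, so there $\sum_i\epsilon/(\epsilon_i-\epsilon)\le1$. The product thus lies in $[1/e,1]$. Hence the dispersion $\epsilon(\mathbf k)$ and the width $w$ of the band satisfy

$$\Omega/D\le\epsilon(\mathbf k)\le e\,\Omega/D,\qquad 8/D\le w\le8e/D.\tag{3.6}$$

This band has weight $1/q$, the other bands are farther from $E_0$, and $\Omega^{-1/2}$ is integrable. For $d=3$, Eq. (2.3) gives

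$$c\sqrt D/q\le1/T_c\le C\sqrt D.\tag{3.7}$$

We need a second expression for $D$. Call $\theta$ *regular* if no $\beta_x$ vanishes. Sign changes of the basis vectors then replace $\beta_x$ by $b_x=|\beta_x|$; we call this the *positive gauge*. For a positive solution of $J\psi=E_0\psi$ in this gauge and an interval $I$, define the mass and resistance

$$M(I)=\sum_{x\in I}\psi_x^2,\qquad R(I)=\sum_{x\in I}R_x,\qquad R_x=\frac1{b_x\psi_x\psi_{x+1}} .$$

By (3.5) we can choose $\theta$ with $b_0\cdots b_{q-1}=2$. By (3.4) the ring of $q$ sites with momentum $k$ then has characteristic polynomial $P_q(E)-4\cos qk$. Its Perron vector at $k=0$ is a $q$-periodic positive solution, which we call the *ground state*.

For the ground state, the matrix $\psi_x(E_0-J)_{xy}\psi_y$ is the Laplacian of a ring with resistances $R_x$. Let $M$ and $R$ be the mass and resistance of one period. By the matrix-tree theorem, the principal cofactor of $E_0-J$ at $x$ is $2R\psi_x^2$. Summing over $x$,

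$$D=2MR.\tag{3.8}$$

## IV. UPPER BOUND ON $D$

The polynomial $P_q$ is a tridiagonal determinant, and $s_{q-j}^2=s_j^2$. Hence $P_q'=\sum_{r=0}^{q-1}P_rP_{q-1-r}$. Lemma 1 gives $|P_r(E_0)|\le(\sum_j|[r,j]|)^2$.

Let $F_j(\alpha)=|s_1\cdots s_j|$. Since $F_rF_{q-1-r}=q$, we obtain

$$D\le q^7\max_{j_1+\dots+j_4=q-1}(F_{j_1}F_{j_2}F_{j_3}F_{j_4})^{-2}.\tag{4.1}$$

We estimate these sine products by reciprocity, as Bettin and Drappeau did for knot invariants [13]. For $0<\omega<1$ the double sine function [14] satisfies

$$\frac{S_2(z)}{S_2(z+\omega)}=2\sin\pi z,\qquad\frac{S_2(z)}{S_2(z+1)}=2\sin\frac{\pi z}\omega .$$

For $0<z<1+\omega$, with $\gamma=2z-1-\omega$, it is given by

$$\log S_2(z)=\int_0^\infty\Big(\frac{\sinh\gamma t}{\sinh t\,\sinh\omega t}-\frac\gamma{\omega t}\Big)\frac{dt}{2t}.$$

The integral is $O(1)$ for $|\gamma|\le\omega$. Stepping away from that window by the first functional equation and comparing the sum with an integral gives, for $0\le y\le1$,

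$$\log S_2(y+\tfrac\omega2)=\frac{\Lambda(y)}\omega+O\big(\log\tfrac2\omega\big),\qquad\Lambda(y)=-\int_0^y\log|2\sin\pi u|\,du .$$

In particular $\log S_2(\omega)=O(\log(2/\omega))$.

Let $\omega=p'/q'$ be reduced and $0\le j<q'$. Write $(j+\frac12)\omega=j'+y$ with $j'$ an integer and $0\le y<1$, so that $0\le j'<p'$. Applying both functional equations to $S_2((j+1)\omega)$ gives $F_j(\omega)=F_{j'}(\{1/\omega\})\,S_2(\omega)/S_2(y+\omega/2)$. Therefore

$$-\log F_j(\omega)=-\log F_{j'}(\{1/\omega\})+\Lambda(y)/\omega+O(\log(2/\omega)).\tag{4.2}$$

Iterate (4.2) for the four indices in (4.1) along $\omega_0=\alpha$, $\omega_{k+1}=\{1/\omega_k\}$. If $\sum j_i=q'+h$, then

$$\sum j_i'+\sum y_i=p'+(h+2)\omega .$$

The new excess $h'=\sum j_i'-p'$ obeys $|h'|\le\omega|h|+4$. It stays bounded because $\omega_k\omega_{k+1}\le\frac12$. So at each step $\sum y_i$ is within $O(\omega)$ of an integer.

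The function $\Lambda$ is odd and 1-periodic, and we claim that

$$\sum_{i=1}^4\Lambda(y_i)\le4\Lambda(\tfrac14)=\frac{2G}\pi\qquad\text{if }\sum y_i\in\mathbb Z.$$

If some $y_i$ is an integer, the sum is at most $3\max\Lambda=3\Lambda(\frac16)<0.49<2G/\pi$. At any other maximum all $|\sin\pi y_i|$ are equal, so $y_i\equiv\pm y$. The sum is then $m\Lambda(y)$ with $m\in\{0,\pm2,\pm4\}$ and $my\in\mathbb Z$, which proves the claim.

A change $O(\omega)$ in $y$ changes $\Lambda$ by $O(\omega\log(2/\omega))$. Also $\sum1/\omega_k\le A+n$ and $\prod\omega_k=1/q$. Hence

$$\log D\le\frac{4G}\pi A+C\log q.\tag{4.3}$$

## V. WEAK LINKS

Here we show that each step of the continued fraction multiplies $D/q^2$ by a fixed factor, even when its partial quotient is 1. Nearly vanishing hoppings were used in [11] to cover the spectrum. We combine them with positivity and duality.

For regular $\theta$ a positive solution of $J_\theta\psi=E_0\psi$ on $\mathbb Z$ exists, since $J_\theta\le E_0$. Define

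$$\mu(\ell)=\inf\sqrt{M(I)R(I)},$$

where the infimum is over regular $\theta$, positive solutions, and intervals of $\ell$ sites.

By Cauchy–Schwarz, $\mu(\ell+\ell')\ge\mu(\ell)+\mu(\ell')$. From $b_x\psi_{x+1}\le E_0\psi_x$ we get $\mu(1)\ge\frac12$. So the numbers $\Theta_j=\log(\mu(2^j)/2^j)$ are nondecreasing. Testing with the ground state as $j\to\infty$ gives

$$-\log2\le\Theta_j\le\tfrac12\log\frac D{2q^2}.\tag{5.1}$$

**Lemma 2.** *Let $\epsilon=\mu(\ell)^{-2}$ and $K_\theta=\epsilon(E_0+\epsilon-J_\theta)^{-1}$. Then $\|K_\theta-K_{\theta'}\|\le C\ell|\theta-\theta'|$.*

*Proof.* Take $\theta$ regular and work in the positive gauge. The Green function $\Gamma=K_\theta/\epsilon$ has the form $\Gamma(x,y)=\psi_x\psi_yf_-(x)f_+(y)$ for $x\le y$, where $f_\pm>0$ solve

$$\frac{f(x+1)-f(x)}{R_x}-\frac{f(x)-f(x-1)}{R_{x-1}}=\epsilon\psi_x^2f(x).\tag{5.2}$$

Being limits of Dirichlet solutions, $f_-$ is nondecreasing and $f_+$ is nonincreasing. For $b=a+\ell$, summing (5.2) twice gives

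$$\frac{f_-(b)}{f_-(a)}\ge1+\epsilon\sum_{x=a}^{b-1}R_x\sum_{y=a}^x\psi_y^2,\qquad\frac{f_+(a)}{f_+(b)}\ge1+\epsilon\sum_{x=a}^{b-1}R_x\sum_{y=x+1}^b\psi_y^2 .$$

The product is at least $1+\epsilon\mu(\ell)^2=2$. So $h=f_+/f_-$ at least halves every $\ell$ sites.

For any $x\le a<b\le y$,

$$\Gamma(x,y)=\frac{\Gamma(x,a)}{\sqrt{\Gamma(a,a)}}\sqrt{\frac{h(b)}{h(a)}}\,\frac{\Gamma(b,y)}{\sqrt{\Gamma(b,b)}} .$$

Since $\Gamma^2\le\Gamma/\epsilon$, this yields $\|1_{\le a}K_\theta1_{\ge b}\|\le\sqrt{h(b)/h(a)}$.

Divide $\mathbb Z$ into blocks of $\ell$ sites. The blocks of $K_\theta$ at offset $s$ have norm at most $C2^{-|s|/2}$. Conjugation by $e^{i\pi tx}$ changes each of them by at most $C|t|\ell(|s|+1)2^{-|s|/2}$. The sum over $s$ is $C|t|\ell$. This bound extends to all $\theta$ by continuity, and (3.2) completes the proof. ∎

**Lemma 3.** *There are absolute constants $s\in\mathbb N$ and $\delta_0>0$ such that $\Theta_{j+s}\ge\Theta_j+\delta_0$ whenever $j\ge0$ and $4q_k<2^{j+s}\le8q_k$ for some $k\le n$.*

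*Proof.* Put $\ell=2^j$, $L=2^s\ge8$ and $\mu=\mu(\ell)$. Fix $\delta_0$ by $L(e^{\delta_0}-1)=\frac14$.

Suppose the claim fails. Then for some $\theta$ and $\psi$, an interval $I$ of $L$ blocks of length $\ell$ has $\sqrt{M(I)R(I)}<(L+\frac14)\mu$. Scale $\psi$ so that $M(I)=R(I)$. Each block has $MR\ge\mu^2$, hence $M+R\ge2\mu$. Comparison with the total gives $M+R\le\frac52\mu$ for each block. So all block masses and resistances lie in $[\mu/2,2\mu]$.

Outside the first two and last two blocks, $I$ contains a site $x$ with $|u_x|_{\mathbb T}\le2/q_k$. Shifting $\theta$ by at most $2/q_k$ cuts the chain at the link $(x,x+1)$. Lemma 2 gives

$$\|1_{\le x}K_\theta1_{>x}\|\le C\ell/q_k\le C/L.\tag{5.3}$$

Let $I_1,\dots,I_5$ be consecutive blocks with $x\in I_3$ and union $[a,b)$. In the positive gauge, $\Gamma$ dominates the Green function with Dirichlet conditions at $a$ and $b$. The latter equals $\psi_y\psi_zf_a(y)f_b(z)/f_a(b)$ for $y\le z$. Here $f_a$ and $f_b$ solve (5.2), vanish at $a$ and $b$ respectively, and start with unit current.

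We have $f_a\ge R(I_1)$ on $I_2$ and $f_b\ge R(I_5)$ on $I_4$. The mass and resistance of $[a,b)$ are at most $10\mu$, so Gronwall's inequality gives $f_a(b)\le10\mu e^{100}$. Testing with $\psi1_{I_2}$ and $\psi1_{I_4}$,

$$\|1_{I_2}K_\theta1_{I_4}\|\ge\frac1{\mu^2}\cdot\frac\mu2\cdot\frac{\mu^2/4}{10\mu e^{100}}=\frac{e^{-100}}{80}.$$

This contradicts (5.3) when $s$ is large. ∎

Indices $k$ spaced by $2s$ give disjoint ranges $[j,j+s)$. Adding the increments and using (5.1), we obtain

$$D\ge c\,q^2e^{cn}.\tag{5.4}$$

## VI. TUNNELLING AT A LARGE PARTIAL QUOTIENT

Fix $0\le k<n$ and write

$$r=q_k,\quad a=a_{k+1},\quad\delta=r\alpha-p_k,\quad\tau=r|\delta|,\quad Y=Y_k=1+\sum_{i=1}^k\Big(\frac{q_i}r\Big)^{1/2}\log(a_i+1).$$

Then $a\le1/\tau\le a+2$. The geometric growth of the $q_i$ gives

$$\sum_kY_k\le C\log q.\tag{6.1}$$

We first show that Chambers' relation for the convergent $p_k/q_k$ holds approximately at flux $\alpha$. The related bound in [9] loses a factor $\log r$. Removing that loss is necessary here, since partial quotients smaller than $\log q$ carry most of $A$ for a typical fraction.

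**Lemma 4.** *If $\tau Y$ is smaller than an absolute constant, then for every $\theta$*

$$(P_r(J)f)(x)=B(x)f(x+r)+B(x-r)f(x-r)+(Xf)(x),\qquad\|X\|\le C\tau Y,\tag{6.2}$$

$$\big|B(x)-2\cos\pi r(\theta+(x+r/2)\alpha)\big|\le C\tau Y.\tag{6.3}$$

*Proof.* The case $r=1$ is trivial. For $0\le i\le k$ let $\ell_i$ be the largest power of 2 not exceeding $q_i$. Call a function $F$ on $\mathbb Z$ *tame* if $|F|\le C$ and, for all $z$ and $1\le i\le k$,

$$\sum_{|s|\le4r/\ell_i}\operatorname{osc}\big(F;[z+(s-1)\ell_i,\,z+(s+1)\ell_i]\big)\le C(r/q_i)^{1/2}.\tag{6.4}$$

By the separation of orbit points, if $x$ runs over an interval of length $O(q_i)$ and $i'\le i$, then

$$\sum_{1/q_i<|v+x\alpha|_{\mathbb T}\le1/q_{i'}}\frac1{|v+x\alpha|_{\mathbb T}}\le Cq_i\log\frac{2q_i}{q_{i'}}.\tag{6.5}$$

*Step 1: cotangent sums* (compare [15]). Let

$$\varphi(v)=\log\left|\frac{\sin\pi(v+\delta/2)}{\sin\pi(v-\delta/2)}\right|,\qquad\varphi_i(v)=\varphi(v)\,1\{|v|_{\mathbb T}>1/q_i\}.$$

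We have $|\varphi(v)|\le C|\delta|/|v|_{\mathbb T}$ for $|v|_{\mathbb T}\ge|\delta|$. Each $\varphi_i$ is odd and has variation at most $C|\delta|q_i$, and $\varphi_0=0$.

Let $Z_i$ be the supremum of $|\sum_x\varphi_i(v+x\alpha)|$ over $v$ and intervals of at most $q_i$ sites. Bound the contribution of $\varphi_i-\varphi_{i-1}$ by (6.5). Split the sum of $\varphi_{i-1}$ into groups of $q_{i-1}$ consecutive terms and a remainder. By the Denjoy–Koksma inequality [16], each full group is bounded by the variation of $\varphi_{i-1}$. Thus

$$Z_i\le Z_{i-1}+C|\delta|q_i\log(a_i+1),\qquad\text{so}\qquad Z_i\le C|\delta|(q_ir)^{1/2}Y.$$

Let $\Phi$ be a sequence of partial sums of $\varphi_k$ along an orbit. Its oscillation over $O(r)$ sites is at most $C\tau Y$. Writing $\varphi_k=\varphi_i+(\varphi_k-\varphi_i)$, the sum in (6.4) for $\Phi$ is at most $C(r/q_i)Z_i+C\tau\log(2r/q_i)$. So $\Phi$ satisfies (6.4).

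For $0<j<r$,

$$[r,j]=-(-1)^{(p_k+1)j}\frac{\sin\pi\delta}{\sin\pi j\alpha}\,f_1(j),\qquad f_1(j)=\exp\Big(-\sum_{i=1}^{j-1}\varphi(i\alpha-\delta/2)\Big).\tag{6.6}$$

Set $f_1(j)=0$ for other $j$. In this sum $\varphi$ differs from $\varphi_k$ in $O(1)$ terms. Each of them is $O(\tau)$, because $|i\alpha|_{\mathbb T}\ge1/(2r)$. Hence $f_1$ is tame.

*Step 2: an operator bound.* Let $f_2$ be any tame function and $F(x,y)=f_1(x-y)f_2(x+y)$. We claim that

$$\left\|\left[\frac{\delta\,F(x,y)}{\sin\pi(x-y)\alpha}\right]_{0<x-y<r}\right\|\le C\tau Y.\tag{6.7}$$

Let $T_i(x,y)=\delta/\sin\pi(x-y)\alpha$ if $|(x-y)\alpha|_{\mathbb T}>1/q_i$, and $T_i(x,y)=0$ otherwise. Tile $\mathbb Z^2$ by dyadic squares of side $\ell_i$, called $i$-squares. On a single $i$-square:

(a) $T_i$ has norm at most $C|\delta|q_i$;

(b) $T_i-T_{i-1}$ has absolute row and column sums at most $C|\delta|q_i\log(a_i+1)$.

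Statement (b) is (6.5). For (a), move each $x\alpha$ and $y\alpha$ to the nearest multiple of $1/(8q_i)$. Within each of the two families, the moved points remain distinct modulo 1. Up to signs of rows and columns, their cosecant matrix is a submatrix of $[1/\sin(\pi(j-l)/8q_i)]_{0\le j\ne l<8q_i}$. That matrix has norm at most $8q_i$ by Hilbert's inequality [17]. The entries of the submatrix differ from those of $T_i/\delta$ by at most $Cq_i/(1+q_i^2|(x-y)\alpha|_{\mathbb T}^2)$, and these differences have row and column sums $O(q_i)$. This proves (a).

Let $F^{(i)}$ be constant on each $i$-square and equal there to the value of $F$ at the lower left corner. Write $\circ$ for the entrywise product.

The matrix in (6.7) differs from $T_k\circ F$ by $O(1)$ entries of size $O(\tau)$ in each row and column. Also $\|T_k\circ F^{(k)}\|\le C\tau$ by (a), since each row and column of $k$-squares has $O(1)$ nonzero squares. It remains to bound $X_k$, where $X_i=T_i\circ(F-F^{(i)})$. We have $X_0=0$ and

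$$X_i-X_{i-1}=(T_i-T_{i-1})\circ(F-F^{(i)})+T_{i-1}\circ(F^{(i-1)}-F^{(i)}).$$

On an $i$-square $Q$, each term has norm at most $C|\delta|q_i\log(a_i+1)\operatorname{osc}_QF$. For the first term this follows from (b). For the second it follows from (a), applied to the $\ell_i/\ell_{i-1}$ subsquares in each row and column of $Q$.

By tameness, the oscillations along any row or column of $i$-squares sum to at most $C(r/q_i)^{1/2}$. Schur's test gives

$$\|X_i-X_{i-1}\|\le C\tau(q_i/r)^{1/2}\log(a_i+1).$$

Summing over $i$ proves (6.7).

*Step 3.* Take $f_2=1$. The norm of a convolution is the supremum of its symbol, so $|\sum_{0<j<r}[r,j]e^{ijt}|\le C\tau Y$ for all real $t$. With (3.5) this proves (6.3). In particular $|B|\le C$.

Now take $f_2(z)=(-1)^{p_kz}B(z)$. It satisfies $f_2(z+1)=f_2(z)\exp\varphi_k(u_z+\delta/2)$, except at $O(1)$ sites in any window of length $O(r)$. By Step 1 it is tame.

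In the terms $0<j<r$ of (3.4), write $x=2x'+\sigma$ with $\sigma\in\{0,1\}$, and put $y'=x'-j$. Then $x-j=x'+y'+\sigma$ and $x+r-2j=2y'+\sigma+r$. By (6.6), each parity block of $X$ has the form (6.7), up to a bounded constant and signs of rows and columns. This proves (6.2). ∎

**Lemma 5.** *For the ground state, every interval $I$ of $6q_{k+1}$ sites contains an interval $I'$ of $6q_k$ sites with*

$$M(I')\le M(I)\exp\Big(-\frac{4G}\pi a+Ca^{3/4}Y^{1/4}\Big).\tag{6.8}$$

*Proof.* Put $\eta=C_1Y/a$, with $C_1$ a large constant. We may assume that $\eta$ is small, since otherwise (6.8) is trivial for large $C$.

Let $\psi^{(j)}\in\mathbb R^{6r}$ be the restriction of $\psi$ to $[jr,(j+6)r)$, and let $\rho_j=\|\psi^{(j)}\|$. Put $P=P_r(E_0)$. In the positive gauge $B$ becomes $|B|$, and $X$ has range less than $r$. Lemma 4 and $P_r(J)\psi=P\psi$ give, for some phase $y_0$,

$$\big\|t_j(\psi^{(j+1)}+\psi^{(j-1)})-P\psi^{(j)}\big\|\le\eta(\rho_{j+1}+\rho_{j-1}),\qquad t_j=2|\cos\pi(y_0+j\tau)|.\tag{6.9}$$

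We first bound $P$ from below. Relabel so that $j=0$ is nearest to a maximum of $t$. Let $L=\lceil\eta^{-1/4}\rceil$, so that $t_j=2-O(\eta)$ for $0\le j\le L$. Summing the vectors in (6.9) with weights $\chi_j=\sin(\pi j/L)$ gives

$$\Big\|\gamma\sum_{j=1}^{L-1}\chi_j\psi^{(j)}+2\chi_1(\psi^{(0)}+\psi^{(L)})\Big\|\le CL\eta\max_{0\le j\le L}\rho_j,\qquad\gamma=4\cos\frac\pi L-P.$$

If $\gamma>0$, all vectors on the left are positive, so the left side is at least $\chi_1\min(\gamma,2)\max\rho_j$. Hence $\gamma\le CL^2\eta$. In either case $P\ge P_-:=4-C\sqrt\eta$.

Now (6.9) implies

$$\rho_{j+1}+\rho_{j-1}\ge2\rho_j\cosh\kappa_j,\qquad2\cosh\kappa_j=\frac{P_-}{t_j+\eta},\tag{6.10}$$

wherever the last ratio is at least 2. Between successive maxima of $t$ these indices form an interval $[j_1,j_2]$. On it $\kappa_j$ is unimodal and at most $C\log(1/\eta)$. The period of $t$ corresponds to at most $q_{k+1}+q_k$ sites, so we may choose $[j_1,j_2]$ with all windows $j_1-1,\dots,j_2+1$ inside $I$.

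For $\eta=0$ the integral of $\kappa$ over a period is

$$\int_0^1\operatorname{arccosh}\frac1{|\cos\pi y|}\,dy=\frac2\pi\int_0^{\pi/2}\log\cot\frac u2\,du=\frac{4G}\pi .$$

For $\eta>0$, extend $\kappa$ by zero. Then $\log\cosh\kappa$ is lower by $O(\sqrt\eta)$ on average. The function $u\mapsto\operatorname{arccosh}e^u$ is concave and vanishes at 0. Subadditivity and Jensen's inequality show that the integral falls by $O(\eta^{1/4})$. Therefore

$$\sum_{j=j_1}^{j_2}\kappa_j\ge\Big(\frac{4G}\pi-C\eta^{1/4}\Big)a-C\log\frac1\eta .$$

Let $j_*$ minimize $\rho_j$ on $[j_1,j_2]$. By (6.10), $\rho$ is nondecreasing away from $j_*$. Consider $m$ consecutive indices on one side of $j_*$, with $\kappa_j\ge\kappa$ on them. Comparison with the solution $\cosh((i+\frac12)\kappa)$ shows that $\rho$ grows across them by at least $\frac12e^{m\kappa}$.

Cut both sides into $O(\sqrt a)$ stretches of length at most $\lceil\sqrt a\rceil$. Unimodality of $\kappa$ gives

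$$\log\frac{\rho_{j_1-1}\,\rho_{j_2+1}}{\rho_{j_*}^2}\ge\sum_{j=j_1}^{j_2}\kappa_j-C\sqrt a\log\frac1\eta\ge\frac{4G}\pi a-Ca\eta^{1/4},$$

where we used $\eta\ge1/a$. The numerator is at most $M(I)$. Take $I'$ to be the window $j_*$. ∎

Start with $6q$ sites, of mass $6M$, and apply Lemma 5 for $k=n-1,\dots,0$. By Hölder's inequality and (6.1), the errors add up to at most $CA^{3/4}(\log q)^{1/4}$. The last interval $I'$ has six sites. Any link inside it has $1/R_x\le\psi_x^2+\psi_{x+1}^2\le M(I')$. Eq. (3.8) now yields

$$\log D\ge\frac{4G}\pi A-CA^{3/4}(\log q)^{1/4}.\tag{6.11}$$

## VII. THE PHASE BOUNDARY

*Proof of the Theorem.* Eqs. (3.7), (4.3) and (6.11) give (1.1), since $\log q\le A$.

For (1.2), fix a large absolute constant $K$. If $A\ge K\log q$, then (6.11) gives

$$D\ge c\,q^2e^{cA}.\tag{7.1}$$

If $A<K\log q$, then $A<Kn\log(1+A/n)$ by concavity. So $A\le Cn$, and (5.4) gives (7.1) again. With (3.7) this proves (1.2). ∎

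Three consequences follow.

First, along any sequence of fractions, $T_c$ is bounded below by a power of $1/q$ if and only if $A=O(\log q)$. At the other extreme, $T_c(1/q)=\exp[-(2G/\pi+o(1))q]$.

Second, consider a typical numerator. By [18], the proportion of $p$ coprime to $q$ with $|A-\frac{12}{\pi^2}\log q\log\log q|\ge t\log q$ is $O(1/t)$ for $1\le t\le\log q$. Taking $t=(\log\log q)^{3/4}$, we find for all but a vanishing proportion of numerators

$$\log\frac1{T_c}=\frac{24G}{\pi^3}\log q\,\log\log q\,\Big[1+O\big((\log\log q)^{-1/4}\big)\Big].\tag{7.2}$$

Third, by (3.6) the width of the lowest Hofstadter band satisfies

$$\log\frac1w=\frac{4G}\pi A+O\big(A^{3/4}(\log q)^{1/4}\big),\qquad w\le Cq^{-2}e^{-cA}.\tag{7.3}$$

Thus $\log(1/w)\sim(48G/\pi^3)\log q\log\log q$ for almost all numerators. The same holds in measure for the convergents of a Lebesgue-random flux, by Khinchin's law $A\sim n\log n/\log2$ (in measure) and Lévy's law $\log q_n\sim\pi^2n/(12\log2)$. This proves the leading-order law predicted in [7] for the lowest band.

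Finally, let $d=4$. The function $h(\epsilon)=g_2(\epsilon)+(4\pi)^{-1}\log\epsilon$ is continuous on $[0,8]$. The moments of $\nu$ are continuous in $\alpha$, and so is $E_0$ [19]. Hence $\mathcal F(\alpha)=\int h(E_0-E)\,d\nu$ is continuous.

At rational flux, Chambers' relation gives

$$\int\log(E_0-E)\,d\nu=\frac1q\int\frac{d^2k}{(2\pi)^2}\log(4-2\cos k_1-2\cos k_2)=\frac{4G}{\pi q}.$$

At irrational flux the left side is, by the Thouless formula, the Lyapunov exponent of the critical almost Mathieu operator at $E_0$. That exponent vanishes on the spectrum [20]. Therefore

$$\frac1{T_c(p/q)}=\mathcal F(p/q)-\frac G{\pi^2q},\qquad\frac1{T_c(\alpha)}=\mathcal F(\alpha)\quad(\alpha\notin\mathbb Q).\tag{7.4}$$

So $T_c$ is bounded below uniformly in the flux, although the continuum model has no transition at $d=4$. The formula includes zero flux, with $q=1$: an infinitesimal field raises $1/T_c$ by $G/\pi^2$. For $d\ge5$ the function $g_{d-2}$ is itself continuous, and so is $T_c(\alpha)$.

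## VIII. CONCLUDING REMARKS

The threshold problem of [1] has an answer on the cubic lattice that is governed by the sum of the partial quotients of the flux. Each step of the continued fraction lowers $T_c$ through a weak link, and a large partial quotient $a$ lowers it by about $e^{-2Ga/\pi}$ through tunnelling. Table I compares the results with the continuum model.

The results carry over to the ideal Bose gas with the same hopping. Since $0\le1/x-1/(e^x-1)\le\frac12$, its critical density at temperature $T$ lies between $T/T_c-\frac12$ and $T/T_c$.

The constants $c$ and $C$ have not been optimized, and the exact power of $q$ for bounded partial quotients is not determined here. Finite $N$ and quenched disorder are not treated.

**TABLE I.** Critical temperature in a uniform field at $N=\infty$.

| $d$ | Continuum [1] | Lattice with flux $p/q$ |
|---|---|---|
| 3 | no transition | $ce^{-CA}\le T_c\le Ce^{-cA}$; $\log(1/T_c)\sim2GA/\pi$ if $A/\log q\to\infty$ |
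| 4 | no transition | $1/T_c=\mathcal F(p/q)-G/(\pi^2q)$, with $\mathcal F$ continuous |
| $\ge5$ | continuous line | continuous in the flux |
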